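\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\par\medskip}

\begin{document}

\title{On Non-Geometric Distance-Regular Graphs with\\ Bounded Smallest Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-complete distance-regular graph is geometric if its edges can be
partitioned into Delsarte cliques. Koolen and Bang showed that, for each
integer $m\geq 2$, all but finitely many coconnected distance-regular graphs
with smallest eigenvalue at least $-m$ and $c_2\geq 2$ are geometric. We give
a short elementary proof, which includes the strongly regular case.
\end{abstract}

\section{Introduction}

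This paper gives a short proof of the finiteness theorem of J.~H.~Koolen and
S.~Bang \cite{kb} for non-geometric distance-regular graphs. Apart from the
basic relations between intersection numbers, the only result that we use
without proof is the Delsarte bound, which underlies the definition of a
geometric graph. (The notation is explained in Section 2.)

The {\em Delsarte bound} \cite[Proposition 4.4.6]{bcn} says that a clique in a
distance-regular graph with valency $k$, diameter $D\geq 2$ and smallest
eigenvalue $\theta_D$ has at most $1+k/(-\theta_D)$ vertices. A clique of this
size is a {\em Delsarte clique}. Following C.~D.~Godsil \cite{godsil}, we call
the graph {\em geometric} if some family of Delsarte cliques covers every edge
exactly once.

Koolen and Bang proved the two theorems below, the second being their main
result. The case $D=2$ of the first is due to A.~Neumaier \cite{neumaier}.

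\begin{theorem}\label{fixedD} {\em (\cite[Theorem 1.2]{kb})}
Let $m\geq 2$ and $D\geq 2$ be integers. Among the coconnected
distance-regular graphs with diameter $D$ and smallest eigenvalue at least
$-m$, all but finitely many are geometric.
\end{theorem}

\begin{theorem}\label{main} {\em (\cite[Theorem 1.3]{kb})}
Let $m\geq 2$ be an integer. Among the non-complete coconnected
distance-regular graphs with $c_2\geq 2$ and smallest eigenvalue at least
$-m$, all but finitely many are geometric.
\end{theorem}

We will derive both from the following explicit statement, which has no
hypothesis on $c_2$ and no upper bound on the diameter.

\begin{theorem}\label{valency}
Let $m\geq 2$ be an integer. A non-complete coconnected distance-regular graph
with smallest eigenvalue at least $-m$ and valency $k\geq (4m^6)^{4m^2}$ is
geometric.
\end{theorem}

In \cite{kb}, the graphs with small $c_2$ are treated with a theorem of
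K.~Metsch \cite{metsch}. Most of the difficulty lies with large $c_2$. There,
for $D=2$, Koolen and Bang quote Neumaier's theorem, whose proof uses the Krein
parameters. For $D\geq 3$ they estimate the multiplicity of the second
eigenvalue, and apply P.~Terwilliger's theorem on local eigenvalues and
Godsil's multiplicity bound. The resulting bound on $k$ depends on $D$, and this
leads to two more cases. Graphs with an induced quadrangle need Terwilliger's
diameter bound. The others need the structure theorem for Terwilliger graphs,
Neumaier's theorem once more, and the diameter bound of A.~A.~Ivanov
\cite{ivanov}.

The closest later work is that of J.~Y.~Yang and Koolen \cite{yk} and of Koolen,
B.~Gebremichel, J.~Y.~Yang and Q.~Yang \cite{kgyy}. They bound $c_2$ by a function
of $m$ in a wider class of graphs, and this offers another way to deal with large
$c_2$. Their method relies on Ramsey's theorem and the theory of associated
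Hoffman graphs.

We settle the case of large $c_2$ with one test vector and one double count.
The test vector shows that the edges between the neighbours and the
non-neighbours of a vertex contain no $K_{t,t}$ with $t=2m^2$. When the $2t$
vertices form a clique, this is a forbidden subgraph of A.~J.~Hoffman
\cite{hoffman}; see \cite{gkp,jmtz} for recent uses. Our observation is that
the edges inside the two sides do not matter. Hence no cliques have to be found
first, and the count of T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an \cite{kst}
applies directly, whatever the diameter.

The remaining two steps are known in substance, and we prove them in full so
that the argument is self-contained. For small $c_2$ we use the clique argument
of R.~C.~Bose and R.~Laskar \cite{bose,bl} in place of Metsch's theorem, and
finish with the rank argument of \cite[Theorem 5.3]{kb}. To pass from bounded
valency to finiteness we use a weak form of Ivanov's bound.

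Section 2 fixes the notation. Sections 3 and 4 treat large and small $c_2$,
and together they give Theorems \ref{valency} and \ref{fixedD}. In Section 5 we
prove Ivanov's bound, deduce Theorem \ref{main}, and make some closing remarks.

\section{Definitions}

Graphs are finite and simple, and our terminology is that of \cite{bcn}. A
graph $\Gamma$ is {\em coconnected} if its complement is connected. A
{\em coclique} is a set of pairwise non-adjacent vertices. The eigenvalues of
$\Gamma$ are those of its adjacency matrix $A$. Thus the smallest eigenvalue is
at least $-m$ precisely when $A+mI$ is positive semidefinite. We write $\chi_U$
for the characteristic vector of a set $U$ of vertices, and $\chi_x$ for
$\chi_{\{x\}}$.

Let $\Gamma_i(x)$ be the set of vertices $y$ with distance $d(x,y)=i$, and put
$\Gamma(x):=\Gamma_1(x)$. For $d(x,y)=i$, put
\[
C(x,y):=\Gamma_{i-1}(x)\cap\Gamma(y),\qquad B(x,y):=\Gamma_{i+1}(x)\cap\Gamma(y).
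\]
If $z$ lies on a shortest path from $x$ to $y$, the triangle inequality gives
\begin{equation}\label{incl}
C(z,y)\subseteq C(x,y)\quad\mbox{and}\quad B(x,y)\subseteq B(z,y).
\end{equation}

A connected graph with diameter $D$ is {\em distance-regular} if
$c_i:=|C(x,y)|$ and $b_i:=|B(x,y)|$ depend only on $i=d(x,y)$. It is then
regular with valency $k=b_0$, and adjacent vertices have $a_1=k-b_1-1$ common
neighbours. For $D\geq2$, each set $\Gamma_2(x)$ has $k_2:=kb_1/c_2$ vertices.
By (\ref{incl}), the $c_i$ are non-decreasing and the $b_i$ are non-increasing.
Also $b_1\geq c_2$ if $D\geq 3$, since $C(w,y)\subseteq B(x,y)$ for a shortest
path $x,y,z,w$.

\section{Distance-Regular Graphs with Large $c_2$}

In this section we bound the valency when $c_2>k/m^6$. We begin with two
forbidden configurations, for which no regularity is needed.

\begin{lemma}\label{forbidden}
Let $m\geq 2$ be an integer and put $t:=2m^2$. Let $x$ be a vertex of a graph
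$\Gamma$ with smallest eigenvalue at least $-m$.\\
(i) Every coclique in $\Gamma(x)$ has at most $m^2$ vertices.\\
(ii) Any $t$ vertices of $\Gamma(x)$ have fewer than $t$ common neighbours in
$\Gamma_2(x)$.
\end{lemma}

\pf (i): For a coclique $U\subseteq\Gamma(x)$, the vector $f:=\chi_U-m\chi_x$
gives $0\leq f^T(A+mI)f=m(m^2-|U|)$.

\noindent (ii): Suppose that $U\subseteq\Gamma(x)$ and $W\subseteq\Gamma_2(x)$
have size $t$, and that all edges between them are present. Put
\[
f:=\chi_U-\chi_W-2m\chi_x .
\]
In $f^TAf$, the edges inside $U$ and inside $W$ contribute at most $2t(t-1)$,
those between $U$ and $W$ contribute $-2t^2$, and those between $x$ and $U$
contribute $-4mt$. As $f^Tf=2t+4m^2=4t$, we get
\[
f^T(A+mI)f\leq 2t(t-1)-2t^2-4mt+4mt=-2t<0,
\]
a contradiction. \epf

The next lemma is the only place where coconnectedness is used.

\begin{lemma}\label{k2}
A coconnected distance-regular graph with diameter $D\geq 2$ satisfies
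$k\leq k_2^2$.
\end{lemma}

\pf If $D\geq 3$, then $k_2=kb_1/c_2\geq k$. Let $D=2$. For every edge $xy$ we
have $|\Gamma_2(x)\cap\Gamma_2(y)|=k_2-b_1$. This number is positive, since
otherwise ``equal or non-adjacent'' would be an equivalence relation and the
complement would be disconnected. Hence the $k_2$ sets $\Gamma_2(z)$ with
$z\in\Gamma_2(x)$ cover $\Gamma(x)$. \epf

\begin{prop}\label{large}
Let $m\geq 2$ be an integer, and let $\Gamma$ be a coconnected distance-regular
graph with diameter $D\geq 2$ and smallest eigenvalue at least $-m$. If
$k<m^6c_2$, then $k<(4m^6)^{4m^2}$.
\end{prop}

\pf Put $t:=2m^2$. We may assume $c_2\geq 2t$, as otherwise $k<4m^8$. Fix a
vertex $x$, and count the pairs $(U,w)$ where $w\in\Gamma_2(x)$ and $U$ is a
$t$-subset of $\Gamma(x)\cap\Gamma(w)$. By Lemma \ref{forbidden} (ii),
\[
k_2\binom{c_2}{t}<t\binom{k}{t}.
\]
With Lemma \ref{k2}, this yields
\[
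\sqrt{k}\leq k_2<t\left(\frac{k}{c_2-t}\right)^t
\leq t\left(\frac{2k}{c_2}\right)^t<t\,(2m^6)^t<(4m^6)^t .
\]
Squaring gives the result. \epf

\section{Distance-Regular Graphs with Small $c_2$}

We now turn to the case $c_2\leq k/m^6$, where the Bose--Laskar argument
produces the Delsarte cliques.

\begin{prop}\label{small}
Let $m\geq 2$ be an integer, and let $\Gamma$ be a distance-regular graph with
diameter $D\geq 2$ and smallest eigenvalue at least $-m$. If $k\geq m^6c_2$,
then $\Gamma$ is geometric.
\end{prop}

\pf Put $a:=a_1+1$. Let $x$ be a vertex and let $\{y_1,\ldots,y_s\}$ be a
coclique in $\Gamma(x)$ that is maximal under inclusion. By Lemma
\ref{forbidden} (i), $s\leq m^2$. The sets
$N_i:=\{y_i\}\cup(\Gamma(x)\cap\Gamma(y_i))$ have size $a$, cover $\Gamma(x)$,
and pairwise share at most $c_2$ vertices. So
$sa-\binom{s}{2}c_2\leq k\leq sa$. In particular $a\geq k/m^2\geq m^4c_2$, and
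it follows that
\begin{equation}\label{s}
a\geq s^2c_2\quad\mbox{and}\quad (s-1)a<k\leq sa .
\end{equation}
Thus $s=\lceil k/a\rceil$, for every $x$ and every maximal coclique in
$\Gamma(x)$. Call a maximal clique a {\em line} if it has at least
$a+1-(s-1)c_2$ vertices.

{\em Every edge $xy$ lies in a line.} Choose the coclique above with $y_1=y$.
The set $Z:=N_1\setminus(N_2\cup\cdots\cup N_s)$ contains $y$ and has at least
$a-(s-1)c_2$ vertices. It is a clique, since two non-adjacent vertices of $Z$
would form with $y_2,\ldots,y_s$ a coclique of size $s+1$ in $\Gamma(x)$. So
$Z\cup\{x\}$ extends to a line.

{\em This line is unique.} Suppose that distinct lines $L$ and $L'$ contain $x$
and $y$. Then $|L\cup L'|\leq a+1$. By maximality, $L\cup L'$ contains two
non-adjacent vertices. Both are adjacent to all of $L\cap L'$, so
$|L\cap L'|\leq c_2$. Hence $2(a+1-(s-1)c_2)\leq a+1+c_2$. This means
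$a<(2s-1)c_2\leq s^2c_2$, contrary to (\ref{s}).

{\em Every vertex $x$ lies in exactly $s$ lines.} The lines through $x$
partition $\Gamma(x)$ into parts of size between $a-(s-1)c_2$ and $a$. By
(\ref{s}) there are at least $s$ parts, as $k>(s-1)a$, and at most $s$ parts, as
\[
(s+1)\bigl(a-(s-1)c_2\bigr)=sa+a-(s^2-1)c_2>k .
\]

The vertex-line incidence matrix $N$ therefore satisfies $NN^T=A+sI$. By
(\ref{s}) every line has more than $s$ vertices, so there are fewer lines than
vertices. Thus $A+sI$ is positive semidefinite and singular, that is,
$\theta_D=-s$. By the Delsarte bound, each of the $s$ parts of $\Gamma(x)$ has
at most $k/s$ vertices, and hence exactly $k/s$. So all lines are Delsarte
cliques. \epf

\noindent {\em Proof of Theorems \ref{valency} and \ref{fixedD}:} Under the
hypotheses of Theorem \ref{valency}, Proposition \ref{large} gives
$k\geq m^6c_2$, so the graph is geometric by Proposition \ref{small}. Theorem
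\ref{fixedD} follows, since a graph with valency $k$ and diameter $D$ has at
most $1+k+\cdots+k^D$ vertices. \epf

\section{Ivanov's Bound and Proof of Theorem \ref{main}}

It remains to bound the diameter in terms of the valency when $c_2\geq 2$. This
is a classical result of Ivanov (\cite{ivanov}, cf.\ \cite[Theorem 5.9.8]{bcn}),
which is quoted in \cite{kb} and does not involve eigenvalues. For completeness
we prove a version with weaker constants. A reader who accepts Ivanov's bound
may go straight to the proof of Theorem \ref{main}.

\begin{lemma}\label{run}
Let $\Gamma$ be a distance-regular graph with diameter $D$, and let $r$ be an
integer with $2\leq r\leq D/3$. If $(c_i,b_i)=(c_r,b_r)$ for $r\leq i\leq 3r$,
then also $(c_{r-1},b_{r-1})=(c_r,b_r)$.
\end{lemma}

\pf On a shortest path starting at a vertex $x$, take vertices $z,y,w$ at
distances $1,r,2r-1$ from $x$. Put $P:=\{v\mid d(x,v)=d(z,v)+1\}$, so that
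$y,w\in P$. If $v\in P$ and $r<d(x,v)\leq 3r$, then (\ref{incl}) and the
hypothesis give $C(z,v)=C(x,v)$ and $B(z,v)=B(x,v)$, whence
$\Gamma(v)\subseteq P$. Applying this along a path, we obtain:
\begin{equation}\label{ball}
\mbox{if $v\in P$, $d(x,v)\leq 2r$ and $d(v,u)\leq d(x,v)-r$, then $u\in P$.}
\end{equation}

Suppose first that $b_{r-1}>b_r$. Then we can choose
$v\in B(y,w)\setminus B(x,w)$. Let $u$ be any vertex of
\[
S:=C(z,y)\cup\bigl(B(z,y)\setminus B(x,y)\bigr).
\]
Then $d(u,w)\leq r$, and either $d(x,u)=r-1$ or $u\notin P$. In both cases $u$
has distance more than $r$ from every vertex of the non-empty set
$B(x,w)\subseteq P\cap\Gamma_{2r}(x)$, by the triangle inequality and by
(\ref{ball}) respectively. So $d(u,w)=r$ and $B(x,w)\subseteq B(u,w)$. These two
sets have size $b_r$, so they are equal, and thus $d(u,v)\leq r$. This shows
$S\subseteq B(w,y)\setminus B(v,y)$. By (\ref{incl}), comparing sizes gives
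$c_{r-1}+b_{r-1}-b_r\leq b_{r-1}-b_r$, which is false as $r\geq 2$. Hence
$b_{r-1}=b_r$.

Put $M:=\Gamma_{r-1}(x)\cap\Gamma_{r-1}(z)$. For $v\in P\cap\Gamma_r(x)$, both
$C(z,v)$ and $B(z,v)=B(x,v)$ lie in $P$, so $\Gamma(v)\subseteq P\cup M$. By
(\ref{ball}), the vertices within distance $r-1$ of $w$ lie in $P$, and their
distances from $x$ are between $r$ and $3r-2$. It follows that all vertices
within distance $r$ of $w$ lie in $P\cup M$.

Now suppose that $c_{r-1}<c_r$, and choose $u\in C(x,y)\setminus C(z,y)$. Then
$u\notin P$, so $u\in M$. The sets $B(x,u)$ and $B(z,u)$ have equal size and
only the first contains $y$, so there is a vertex
$p\in B(z,u)\setminus B(x,u)$. It satisfies $d(z,p)=r$ and $d(x,p)=r-1$. Thus
$p\notin P\cup M$, and so $d(w,p)=r+1$. Each $q\in C(w,p)$ is a neighbour of $p$
in $P\cup M$, and hence has $d(z,q)=r-1\leq d(x,q)$. Therefore $C(w,p)$ and
$C(x,p)$ are disjoint subsets of $C(z,p)$. This gives
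$c_{r+1}+c_{r-1}\leq c_r$, which is impossible. \epf

\begin{prop}\label{diam}
A distance-regular graph with valency $k$, diameter $D\geq 2$ and $c_2\geq 2$
satisfies $D<9^k$.
\end{prop}

\pf Let $r_1<\cdots<r_n$ be the indices $r\in\{2,\ldots,D\}$ with
$(c_{r-1},b_{r-1})\neq(c_r,b_r)$. Then $r_1=2$, as $c_2>c_1$. The integers
$b_i-c_i$ $(1\leq i\leq D)$ lie between $-k$ and $k-2$, never increase, and
drop at each $r_j$. So $n\leq 2k-2$. By Lemma \ref{run}, $r_{j+1}\leq 3r_j$ for
$j<n$, and $D<3r_n$. Hence $D<2\cdot 3^n<9^k$. \epf

\noindent {\em Proof of Theorem \ref{main}:} A non-geometric graph in the given
class has $k<(4m^6)^{4m^2}$ by Theorem \ref{valency}, and $D<9^k$ by Proposition
\ref{diam}. So its number of vertices is bounded in terms of $m$. \epf

\begin{remark}
{\em (i) S.~Bang, A.~Dubickas, J.~H.~Koolen and V.~Moulton \cite{bdkm} proved
that each valency $k\geq 3$ occurs for only finitely many distance-regular
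graphs. As anticipated in \cite{kb}, this allows one to replace $c_2\geq 2$ by
$k\geq 3$ in Theorem \ref{main}. One simply uses their theorem in place of
Proposition \ref{diam}.

\noindent (ii) Until the Delsarte bound is applied, Sections 3 and 4 use only the
constancy of $k$, $a_1$ and $c_2$. So a connected, coconnected amply regular
graph with smallest eigenvalue at least $-m$ and $k\geq(4m^6)^{4m^2}$ has an
integral smallest eigenvalue $-s$, and its edges can be partitioned into cliques
with exactly $s$ cliques on each vertex.

\noindent (iii) We have preferred short arguments to good constants. For $D=2$,
Neumaier's method gives bounds that are polynomial in $m$, and Metsch's theorem
gives a better threshold in Proposition \ref{small}. For $c_2\geq 3$, K.~Chen
\cite{chen} has recently shown that $D\leq 4k/(a_1+4)$.}
\end{remark}

\end{document}
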